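\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\begin{center}
{\bf\Large Isbell's conjecture for transitive groups of degree $p^ab$ with $b<2p$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A \emph{derangement} is a permutation with no fixed point. Isbell's conjecture asserts that, for a prime $p$ and an integer $b$ prime to $p$, every transitive group of degree $p^ab$ contains a derangement of $p$-power order once $a$ is large enough. This is elementary for $b\le p+1$, and Bereczky proved it in 1995 for $p+1<b<3(p+1)/2$.

In this paper, we prove the conjecture for all $b<2p$. More precisely, $a\ge 3$ suffices throughout this range, and a group of degree $11^2\cdot 21$ shows that $a\geq 2$ does not. Along the way, we show that a minimal blocking set with fewer than $2p$ points in a projective space over $\F_p$ lies in a plane. The conjecture for general $b$ remains open.
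\end{abstract}

\section{Introduction}

Throughout, groups and vector spaces are finite and $p$ is a prime. A \emph{derangement} in a permutation group $G\le\sym(\Omega)$ is an element fixing no point of $\Omega$, and a \emph{$p$-derangement} is a derangement of $p$-power order. By a theorem of Jordan, a transitive group of degree at least $2$ contains a derangement. Fein, Kantor and Schacher \cite{FKS} proved that it contains a $p$-derangement for some prime $p$.

Their theorem does not say which prime works, and a given prime divisor of the degree may fail. For instance, $\alt(4)$ acts transitively on the six edges of a tetrahedron, and each of its involutions fixes two of them. One expects that a prime which dominates the degree cannot fail. This was conjectured for $p=2$ by Isbell \cite{Isbell} in 1960, and for all primes by Cameron, Frankl and Kantor \cite{CFK}.

\begin{conj}\label{conj:isbell}
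For every prime $p$ and every positive integer $b$ prime to $p$, there is an integer $m$ such that every transitive group of degree $p^ab$ with $a\ge m$ contains a $p$-derangement.
\end{conj}

We write $m_p(b)$ for the least such $m$, when it exists. The conjecture is open; see the survey \cite[Conjecture~2.13]{Harper}. For $b\le p+1$ it follows from an elementary statement about $p$-groups with few orbits (see Section~\ref{sect:background}). Cameron proposed that a $p$-group with boundedly many orbits, all sufficiently long, always contains a derangement. This would imply Conjecture~\ref{conj:isbell}, but it was refuted by Crestani and Spiga \cite{CS} and Spiga \cite{Spiga}. Hence a proof has to use the symmetry between the orbits of a Sylow subgroup. Bereczky \cite{Bereczky} proved that
\begin{equation}\label{eq:bereczky}
m_p(b)=1\qquad\text{if $p$ is odd and } p+1<b<\tfrac32(p+1).
\end{equation}
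To our knowledge, $b<\frac32(p+1)$ is the longest initial range in which the conjecture was known for all groups. Its endpoint is Blokhuis's bound \cite{Blokhuis} for non-trivial blocking sets in $\operatorname{PG}(2,p)$. Beyond it, such blocking sets can give transitive groups without $p$-derangements, so the size of $a$ starts to matter.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $p$ be a prime, let $b<2p$ be prime to $p$, and let $a\ge 3$. Then every transitive group of degree $p^ab$ contains a $p$-derangement.
\end{thm}

The cases $\frac32(p+1)\le b<2p$ are the new ones, and there are such cases for every $p\ge 5$. We do not settle Conjecture~\ref{conj:isbell} in full. The next theorem shows that the constant $3$ is best possible, so that \eqref{eq:bereczky} does not extend to the larger range.

\begin{thm}\label{thm:example}
There is a solvable transitive group of degree $11^2\cdot 21$ with no $11$-derangement. Consequently, $m_{11}(21)=3$.
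\end{thm}

An elementary abelian $p$-group without derangements is a vector space covered by its point stabilizers. When the orbits have length $p$, this is the same as a linear code with no word of full weight (see \cite[Section~4]{BMR} for this dictionary in degree $pq$). We apply this observation to all the lower central factors of a Sylow subgroup at once, and we compare the resulting covers by means of the Lie bracket. This requires a structure theorem for small covers. Hyperplanes always pass through the origin, and a cover is \emph{irredundant} if no proper subfamily is a cover.

\begin{thm}\label{thm:covers}
A cover of a vector space over $\F_p$ by fewer than $2p$ distinct hyperplanes has a unique irredundant subcover, and the intersection of the members of this subcover has codimension at most $3$.
\end{thm}

Dually, a minimal set of fewer than $2p$ points meeting every hyperplane of $\operatorname{PG}(n,p)$ lies in a plane. The uniqueness assertion is due to Sz\H{o}nyi \cite{Szonyi} in the planar case, and Heim \cite{Heim} proved planarity for the smallest non-trivial blocking sets. Our proof of Theorem~\ref{thm:covers} uses the divisibility of a Jacobian by powers of linear forms, an idea used by Pereira and Yuzvinsky \cite{PY} for invariant hyperplanes of complex foliations.

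Section~\ref{sect:background} collects the group theory that we need. In Section~\ref{sect:covers} we prove Theorem~\ref{thm:covers} and apply it to covers with a transitive symmetry group. Theorems~\ref{thm:main} and~\ref{thm:example} are proved in Sections~\ref{sect:main} and~\ref{sect:example}, and Section~\ref{sect:future} describes what remains open.

\section{Background results}\label{sect:background}

\subsection{Sylow subgroups with few orbits}

The three lemmas below are elementary, and we include proofs for completeness. For $p=2$, compare \cite{CFK}.

\begin{lem}\label{lem:pencil}
If a $p$-group $P$ is a union of at most $p+1$ subgroups of index $p$, then there are exactly $p+1$ of them, and any two meet in the same subgroup of index $p^2$.
\end{lem}
\begin{proof}
Fix one of the subgroups, say $M_1$. Each of the others contains $(p-1)|P|/p^2$ of the $(p-1)|P|/p$ elements outside $M_1$. So there are $p$ others, and they are pairwise disjoint outside $M_1$. As $M_1$ was arbitrary, an element lying in two of the subgroups lies in all of them.
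\end{proof}

\begin{lem}\label{lem:p+1}
A $p$-group $P$ with exactly $p+1$ orbits, each of length at least $p^2$, contains a derangement.
\end{lem}
\begin{proof}
Suppose not. For the $j$-th orbit, choose subgroups $U_j<M_j$ of indices $p^2$ and $p$ in $P$ that contain a point stabilizer. The conjugates of the $U_j$ cover $P$, and hence so do the normal subgroups $M_j$. By Lemma~\ref{lem:pencil}, any two of the $M_j$ meet in one subgroup $M$ of index $p^2$.

It follows that $M_j$ is covered by $M$ and the conjugates of $U_j$. There are at most $p$ such conjugates, since $U_j\trianglelefteq M_j$. By Lemma~\ref{lem:pencil}, there are exactly $p$, and each meets $M$ in the core $C_j$ of $U_j$, which has index $p^3$ in $P$. Thus $P/C_j$ is non-abelian of order $p^3$, with centre $M/C_j$. If $g$ and $h$ generate $P$ modulo $M$, then $[g,h]\in M\setminus C_j$ for every $j$. This element lies in no conjugate of any $U_j$, a contradiction.
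\end{proof}

\begin{lem}\label{lem:orbits}
Let $G$ be a transitive group of degree $p^ab$ with no $p$-derangement, where $a\ge1$, $p\nmid b$ and $b<2p$. Then $b\ge p+1$, and every Sylow $p$-subgroup $P$ of $G$ has exactly $b$ orbits, all of length $p^a$.
\end{lem}
\begin{proof}
Every $P$-orbit has length at least $p^a$. The elements of $P$ with a fixed point in a given orbit therefore lie in one maximal subgroup of $P$. By Lemma~\ref{lem:pencil}, there are at least $p+1$ orbits. If one of them had length at least $p^{a+1}$, there would be at most $b-p+1\le p$.
\end{proof}

\subsection{$p$-subnormal subgroups}

A subgroup $R\le G$ is \emph{$p$-subnormal} if $P\cap R$ is a Sylow $p$-subgroup of $R$ for every Sylow $p$-subgroup $P$ of $G$. The point stabilizers in Lemma~\ref{lem:orbits} have this property. The following theorem of Guralnick, Kleidman and Lyons depends on the classification of finite simple groups.

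\begin{thm}[\cite{GKL}]\label{thm:GKL}
Let $p\ge5$, let $T$ be a non-abelian simple group, and let $R$ be a proper $p$-subnormal subgroup of $T$ of order divisible by $p$. Then either $(T,R)=(\alt(n),\alt(n-1))$ with $p\mid n$ and $n>p$, or $p=5$ and $(T,R)$ is $(\operatorname{PSU}_3(5),\alt(7))$ or $(\operatorname{HS},\operatorname{M}_{22})$.
\end{thm}

\begin{lem}\label{lem:socle}
Let $p\ge5$ and let $H$ be a transitive group with $p$-subnormal point stabilizers. If $H$ has a non-abelian minimal normal subgroup $M$ of order divisible by $p$, then $M$ contains a $p$-derangement.
\end{lem}
\begin{proof}
Write $M=T^r$ with $T$ simple. Fix a point $\omega$, and let $R_i$ be the projection of $M_\omega$ to the $i$-th factor. Since $M\trianglelefteq H$, the subgroup $M_\omega$ is $p$-subnormal in $M$. So, for any Sylow $p$-subgroups $S_1,\ldots,S_r$ of $T$, the $i$-th projection of $M_\omega\cap(S_1\times\cdots\times S_r)$ is a Sylow $p$-subgroup of $R_i$ contained in $S_i$. In particular, $R_i$ is $p$-subnormal in $T$.

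Suppose that $R_i=T$ for all $i$. As $M_\omega\ne M$, Scott's lemma \cite{Scott} gives $i\neq l$ and $\theta\in\Aut(T)$ such that $g_l=\theta(g_i)$ for all $(g_1,\ldots,g_r)\in M_\omega$. Then $S_l=\theta(S_i)$ for all choices of $S_i$ and $S_l$, which is absurd. Hence some $R=R_i$ is a proper subgroup of $T$.

We claim that some $t\in T$ of order $p$ lies in no $\Aut(T)$-conjugate of $R$. This is clear if $p\nmid|R|$. Otherwise, Theorem~\ref{thm:GKL} applies. In $\alt(n)$, take a product of $n/p$ disjoint $p$-cycles. In the other two cases, a Sylow $5$-subgroup of $R$ has order $5$, whereas $T$ has elements of order $5$ whose centralizers have different orders \cite{Atlas}. This proves the claim.

Every point stabilizer in $M$ is the image of $M_\omega$ under an automorphism of $M$, so one of its projections is $\Aut(T)$-conjugate to $R$. Therefore $(t,\ldots,t)$ is a derangement.
\end{proof}

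\section{Covers by fewer than $2p$ hyperplanes}\label{sect:covers}

\subsection{Proof of Theorem~\ref{thm:covers}}

Let the distinct hyperplanes $H_e=\ker\ell_e$, for $1\le e\le N$, cover $V=\F_p^d$, where $N<2p$. Put $m=N-p$. By Lemma~\ref{lem:pencil}, we have $1\le m<p$.

The form $Q=\ell_1\cdots\ell_N$ vanishes on $V$. Division by the polynomials $x_i^p-x_i$ gives $Q=\sum_i(x_i^p-x_i)B_i$ with $\deg B_i\le m$. Taking the terms of highest degree, we obtain forms $A_i$ of degree $m$, possibly zero, such that
\begin{equation}\label{eq:A}
Q=\sum_i x_i^pA_i,\qquad \sum_i x_iA_i=0 .
\end{equation}
The second identity holds because its left side is a form of degree at most $p$ that vanishes on $V$. Since $m<p$, a sum $\sum_i x_i^pC_i$ with $\deg C_i\le m$ is zero only if every $C_i$ is zero. In particular, the $A_i$ are unique.

For $y\in V$, set $A_y=\sum_i y_iA_i$. An $\F_p$-linear change of coordinates acts in the same way on the $x_i$ and on the $x_i^p$, so the form $A_y$ does not depend on the coordinates.

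\medskip\noindent
{\bf Fact 1:} {\it If $y\in H_e$, then $\ell_e$ divides $A_y$.}

Choose coordinates with $\ell_e=x_1$, and set $x_1=0$ in the first identity of \eqref{eq:A}. By uniqueness, $A_i$ vanishes on $x_1=0$ for every $i\ge2$.

\medskip\noindent
{\bf Fact 2:} {\it Call $e$ essential if $\ell_e$ does not divide all the $A_i$. The essential hyperplanes form the unique irredundant subcover.}

If a subcover has product $Q'=\sum_i x_i^pA_i'$, then $A_i=(Q/Q')A_i'$ by uniqueness. So every subcover contains all the essential hyperplanes. Conversely, let $D$ be the product of the inessential $\ell_e$. By \eqref{eq:A}, the form $Q/D=\sum_i(x_i^p-x_i)(A_i/D)$ vanishes on $V$.

\medskip
We may now assume that the cover is irredundant and that $\bigcap_eH_e=0$. Suppose for a contradiction that $d\ge4$. By Facts 1 and 2, $\ell_e$ divides $A_y$ if and only if $y\in H_e$. Hence $A_y\ne0$ for $y\ne0$, and comparing degrees shows that
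\begin{equation}\label{eq:light}
\text{every non-zero vector lies in at most $m$ of the hyperplanes.}
\end{equation}

\noindent
{\bf Fact 3:} {\it We have $dA_{y_1}\wedge dA_{y_2}\wedge dA_{y_3}\wedge dA_{y_4}=0$ for all $y_1,\ldots,y_4\in V$.}

We may assume that the $y_i$ are independent. Fix $e$. After a change of basis of their span, three of them lie in $H_e$. By Fact 1, the corresponding differentials have the shape $\ell_e\,dC+C\,d\ell_e$, so the wedge product is divisible by $\ell_e^2$. Thus its coefficients are divisible by $Q^2$. They have degree $4(m-1)<2N$, so they vanish.

\medskip
Next we choose a subspace of codimension $2$ along which to expand. Let $Z$ range over the distinct subspaces $H_1\cap H_e$ with $e\ne1$, and let $n(Z)$ be the number of hyperplanes of the cover containing $Z$. Then $\sum_Z(n(Z)-1)=N-1>m$. For $y\notin H_1$, the restriction of $A_y$ to $H_1$ is a non-zero form of degree $m$. Hence there is a $Z$ along which $A_y$ vanishes to order at most $n(Z)-2$. Fix this $Z$ and put $n=n(Z)$.

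Choose coordinates with $Z=\{x_1=x_2=0\}$. The \emph{weight} of a monomial is its degree in $x_1,x_2$, and the \emph{order} of a polynomial is the least weight of its monomials. Let $k$ be the least order of $A_y$ for $0\ne y\in Z$, and let $r$ be the smaller of the orders of $A_1$ and $A_2$. By Fact 1 and the choice of $Z$,
\begin{equation}\label{eq:orders}
r+2\le n\le k\le m<p .
\end{equation}
Let $\alpha_1,\alpha_2$ be the parts of weight $r$ of $A_1,A_2$. For $y\in Z$, let $\beta_y$ be the part of weight $k$ of $A_y$. The map $y\mapsto\beta_y$ is linear and non-zero, and we fix a non-zero value $\beta$ of it. The part of weight $r+1$ of the second identity in \eqref{eq:A} reads $x_1\alpha_1+x_2\alpha_2=0$. So $\alpha_1\ne0$ and $\alpha_2=-u\alpha_1$, where $u=x_1/x_2$.

\medskip\noindent
{\bf Fact 4:} {\it For every $y\in Z$, the ratio $\rho=\beta_y/\beta$ lies in $\F_p(x_1,x_2)$.}

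Give $dx_1$ and $dx_2$ weight $1$. Taking the part of weight $2r+2k$ in Fact 3, we get $d\alpha_1\wedge d\alpha_2\wedge d\beta\wedge d\beta_y=0$. Hence there is a non-trivial linear relation, with rational functions as coefficients, between
\[
\frac{d\alpha_1}{\alpha_1},\qquad \frac{d\beta}{\beta},\qquad du,\qquad d\rho .
\]
Evaluate these four forms on the vector fields $x_1\partial_1+x_2\partial_2$ and $\sum_ix_i\partial_i$. The values are $(r,m)$, $(k,m)$, $(0,0)$ and $(0,0)$. By \eqref{eq:orders}, we have $m(r-k)\neq0$ in $\F_p$, so the relation involves only $du$ and $d\rho$. As $du\ne0$, it follows that $\partial_i\rho=0$ for $i\ge3$. In lowest terms, the numerator and denominator of $\rho$ have degree less than $p$, so neither involves $x_3,\ldots,x_d$.

\medskip
Finally, group the $N-n$ hyperplanes $H_e$ not containing $Z$ according to the hyperplane $Z'=Z\cap H_e$ of $Z$. Suppose that the group of $Z'$ has $n'$ members, and let $\ell'$ be a linear form in $x_3,\ldots,x_d$ defining $Z'$. The part of weight $0$ of each $\ell_e$ in this group is a non-zero multiple of $\ell'$. By Fact 1, $(\ell')^{n'}$ divides $\beta_y$ for all $y\in Z'$. By Fact 4, it therefore divides $\beta$, unless $Z'$ is the kernel of $y\mapsto\beta_y$.

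At most one $Z'$ is exceptional in this sense. If there is one, it is non-zero because $d\ge4$, and so $n+n'\le m$ by \eqref{eq:light}. If there is none, we still have $n\le m$. In both cases the non-exceptional groups contain at least $N-m=p$ hyperplanes in total. Thus $\beta$ is divisible by a product of $p$ linear forms. This is impossible, since $\beta$ is non-zero of degree $m<p$. \qed

\subsection{Transitive covers}

\begin{prop}\label{prop:transitive}
Let $p\ge5$ and $p+1<b<2p$. Let $K$ be a group of order prime to $p$ that acts transitively on $\{1,\ldots,b\}$ and linearly on a vector space $E$ over $\F_p$. Suppose that hyperplanes $E_j=\ker f_j$, for $1\le j\le b$, cover $E$ and satisfy $E_j^g=E_{j^g}$ for all $g\in K$. Let $F\le E^*$ be the span of the $f_j$. Then
\begin{enumerate}
\item[(i)] $F$ is an irreducible $K$-module of dimension $3$;
\item[(ii)] no non-zero form of degree at most $3$ on $F$ vanishes at all the $f_j$.
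\end{enumerate}
\end{prop}
\begin{proof}
The number of distinct $E_j$ divides $b$ and exceeds $p$, so it equals $b$. The unique irredundant subcover is $K$-invariant, so it is the whole cover. By Theorem~\ref{thm:covers} we have $\dim F\le3$, and equality holds because $b>p+1$.

The points $\langle f_j\rangle$ form a $K$-orbit $B$ in the projective plane of $F$. The covering property says that $B$ meets every line. A $K$-invariant line would therefore contain $B$, which is impossible. By Maschke's theorem, there is no invariant point either. This proves (i).

For a line $\ell$, put $i_\ell=|\ell\cap B|\ge1$. Counting points and pairs of points gives
\[
\sum_\ell(i_\ell-1)(i_\ell-3)=b^2-(3p+4)b+3(p^2+p+1).
\]
As a quadratic in $b$, the right side has discriminant $-3p^2+12p+4<0$, so it is positive. Hence some line contains at least four points of $B$. By transitivity, such lines cover $B$.

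Suppose that (ii) fails, so that $B$ lies on a cubic curve. Each line with at least four points of $B$ is a component of this curve, so there are at most three such lines. By (i), they form a triangle. The vertices form a $K$-invariant set, so none of them is in $B$. Each of the $p-1$ lines through a vertex, other than the two sides, must then meet $B$ on the opposite side. Thus $b\ge3(p-1)>2p$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

Throughout this section, $G\le\sym(\Omega)$ is a transitive group of degree $p^ab$ with no $p$-derangement, where $a\ge3$, $p\nmid b$ and $b<2p$. We shall derive a contradiction. By Lemmas~\ref{lem:orbits} and~\ref{lem:p+1}, we have $p+1<b<2p$. For $p\le3$, this leaves only $(p,b)=(3,5)$, which is excluded by \eqref{eq:bereczky}. Hence $p\ge5$.

\subsection{Reduction to a Sylow normalizer}

\begin{lem}\label{lem:normalizer}
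If $P$ is a Sylow $p$-subgroup of $G$, then $N_G(P)$ permutes the $b$ orbits of $P$ transitively.
\end{lem}
\begin{proof}
Among the $G$-invariant partitions of $\Omega$ whose number of parts is divisible by $p$, choose $\mathcal{B}$ with as few parts as possible. The group $\overline G$ induced on $\mathcal B$ has no $p$-derangement. Write $|\mathcal B|=p^{a'}b'$ with $b'\mid b$. By Lemma~\ref{lem:orbits}, the point stabilizers of $\overline G$ are $p$-subnormal and $b'>p$. Hence $b'=b$.

Let $M$ be a minimal normal subgroup of $\overline G$. By the choice of $\mathcal B$, the number of $M$-orbits is prime to $p$, so $p$ divides $|M|$. By Lemma~\ref{lem:socle}, $M$ is abelian, and hence a $p$-group. Thus $M$ has exactly $b$ orbits on $\mathcal B$. They give a $G$-invariant partition of $\Omega$ into $b$ parts of size $p^a$.

The image of $P$ in $\overline G$ contains $M$ and also has $b$ orbits. So $P$ fixes each of these parts, and they are its orbits on $\Omega$. The Frattini argument, applied to the kernel of the action of $G$ on the parts, completes the proof.
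\end{proof}

Let $\Omega_1,\ldots,\Omega_b$ be the orbits of $P$. By the Schur--Zassenhaus theorem, $N_G(P)=P\rtimes K$ with $p\nmid|K|$, and $K$ permutes the $\Omega_j$ transitively. We now replace $P$ by a subgroup that is minimal subject to being $K$-invariant and transitive on every $\Omega_j$. This subgroup, still denoted by $P$, contains no derangement.

\subsection{The associated Lie algebra}

Let $P=\gamma_1\ge\gamma_2\ge\cdots$ be the lower central series, and let $P_j$ be the stabilizer in $P$ of a point of $\Omega_j$. Let $W_i^j$ be the image of $P_j\cap\gamma_i$ in $\gamma_i/\gamma_{i+1}$. Since this factor is central, $W_i^j$ does not depend on the chosen point. So $K$ permutes $W_i^1,\ldots,W_i^b$ as it permutes the orbits.

These subgroups cover $\gamma_i/\gamma_{i+1}$, because $\gamma_i$ contains no derangement. Their common index is therefore at most $b<p^2$, so it is $1$ or $p$. We call the degree $i$ \emph{active} if this index is $p$. The product of the indices over all $i$ is $[P:P_j]=p^a$. Hence there are exactly $a\ge3$ active degrees.

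Let $L=\bigoplus_iL_i$ be the reduction modulo $p$ of the Lie ring $\bigoplus_i\gamma_i/\gamma_{i+1}$. This is a graded Lie algebra over $\F_p$ on which $K$ acts. With $V=L_1=P/\Phi(P)$, we have $L_{i+1}=[L_i,V]$. The images $U_i^j\le L_i$ of the $W_i^j$ satisfy
\begin{equation}\label{eq:subalgebra}
[U_i^j,U_l^j]\subseteq U_{i+l}^j .
\end{equation}
If $i$ is inactive, then $U_i^j=L_i$. If $i$ is active, then the $U_i^j$ are hyperplanes to which Proposition~\ref{prop:transitive} applies.

\begin{lem}\label{lem:V}
The degree $1$ is active, and both $V$ and $\Lambda^2V$ are irreducible $K$-modules of dimension $3$.
\end{lem}
\begin{proof}
The degree $1$ is active because $P_j\Phi(P)\ne P$. By Maschke's theorem, $\bigcap_jU_1^j$ has a $K$-invariant complement in $V$. Its preimage $P_0\le P$ satisfies $P_jP_0=P$ for all $j$, so $P_0=P$ by minimality. Hence $\bigcap_jU_1^j=0$. The result follows from Proposition~\ref{prop:transitive}(i) and the isomorphism $\Lambda^2V\cong V^*\otimes\Lambda^3V$.
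\end{proof}

Write $U_1^j=\ker\lambda_j$. The next lemma describes an active degree that follows an inactive one.

\begin{lem}\label{lem:gap}
Suppose that $c\geq 3$ is active and $c-1$ is inactive. Then there is a non-zero $\sigma\in L_{c-1}^*$, spanning a $K$-invariant subspace, such that for every $j$,
\[
\sigma([w,v])=0\quad\text{whenever } w\in U_{c-2}^j,\ v\in U_1^j \text{ and } [v,V]\subseteq U_2^j .
\]
\end{lem}
\begin{proof}
Write $U_c^j=\ker f_j$. By \eqref{eq:subalgebra}, $f_j$ vanishes on $[L_{c-1},U_1^j]$. So there is a non-zero $\sigma_j\in L_{c-1}^*$ such that
\[
f_j([z,v])=\sigma_j(z)\lambda_j(v)\qquad(z\in L_{c-1},\ v\in V).
\]
By Proposition~\ref{prop:transitive}(i) in degree $c$, the tensors $\sigma_j\otimes\lambda_j$ span a space of dimension $3$.

Renumber so that $\lambda_1,\lambda_2,\lambda_3$ is a basis of $V^*$. The first three tensors then form a basis of that space. Expanding $\sigma_j\otimes\lambda_j$ in this basis, we see that $\sigma_j$ is proportional to $\sigma_i$ whenever $\lambda_i$ occurs in $\lambda_j$, for $i\le3$. By Proposition~\ref{prop:transitive}(ii) in degree $1$, some $\lambda_j$ involves all of $\lambda_1,\lambda_2,\lambda_3$. Hence all the $\sigma_j$ are proportional, and their span is $K$-invariant. After rescaling the $f_j$, we may write $\sigma_j=\sigma$.

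For $w\in L_{c-2}$ and $v,v'\in V$, the Jacobi identity gives
\[
\sigma([w,v])\lambda_j(v')-\sigma([w,v'])\lambda_j(v)=f_j([w,[v,v']]).
\]
Under the stated conditions, $\lambda_j(v)=0$ and the right side vanishes by \eqref{eq:subalgebra}. It remains to choose $v'$ with $\lambda_j(v')\ne0$.
\end{proof}

\subsection{The second and third active degrees}

\noindent
{\bf Claim 1:} {\it The degree $2$ is active.}

Otherwise, let $c\ge3$ be the second active degree, and take $\sigma$ from Lemma~\ref{lem:gap}. If $c=3$, then $\sigma$ spans an invariant subspace of $L_2^*\le(\Lambda^2V)^*$, contrary to Lemma~\ref{lem:V}. If $c\ge4$, then both $2$ and $c-2$ are inactive. So $\sigma$ vanishes on $[L_{c-2},U_1^j]$ for every $j$. As the $U_1^j$ cover $V$, we get $\sigma=0$, a contradiction.

\medskip
By Proposition~\ref{prop:transitive}(i) we have $\dim L_2\ge3$, so the bracket identifies $L_2$ with $\Lambda^2V$. Fix an identification $\Lambda^3V=\F_p$. Every functional on $\Lambda^2V$ is given by the wedge product with a vector. Hence there are non-zero $v_j\in V$ with
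\[
U_2^j=v_j\wedge V .
\]
By Proposition~\ref{prop:transitive}(ii) in degree $2$,
\begin{equation}\label{eq:nocubic}
\text{no non-zero form of degree at most $3$ on $V$ vanishes at all the $v_j$.}
\end{equation}
In particular, the $v_j$ span $V$. Moreover, $\Lambda^2U_1^j\subseteq U_2^j$ by \eqref{eq:subalgebra}, which means that $v_j\in U_1^j$.

\medskip\noindent
{\bf Claim 2:} {\it The degree $3$ is active.}

Otherwise, let $c\ge4$ be the third active degree, and take $\sigma$ from Lemma~\ref{lem:gap}. Then
\begin{equation}\label{eq:sigma}
\sigma([w,v_j])=0\qquad\text{for all } j \text{ and all } w\in U_{c-2}^j .
\end{equation}
If $c\ge5$, then $U_{c-2}^j=L_{c-2}$, and \eqref{eq:sigma} gives $\sigma=0$. So $c=4$.

Define an endomorphism $s$ of $V$ by $\sigma([w,v])=w\wedge s(v)$, for $w\in\Lambda^2V$ and $v\in V$. By \eqref{eq:sigma}, every $v_j$ is an eigenvector of $s$. The eigenvectors of a non-scalar endomorphism of $V$ lie in at most three proper subspaces, so $s$ is a scalar by \eqref{eq:nocubic}. Applying $\sigma$ to the Jacobi identity for a basis of $V$ gives $3s=0$. As $p\ge5$, we again get $\sigma=0$, a contradiction.

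\medskip\noindent
{\bf Claim 3:} {\it There is a linear isomorphism $\iota:V\to\Lambda^2V$ such that $\iota(U_1^j)=U_2^j$ for all $j$.}

Write $U_3^j=\ker f_j$, and let $F$ be the three-dimensional span of the $f_j$. Through the bracket, regard each $f\in F$ as a bilinear form on $\Lambda^2V\times V$, with $3\times3$ matrix $X(f)$. By \eqref{eq:subalgebra}, $f_j$ vanishes on $U_2^j\times U_1^j$. Both factors have dimension $2$, so $X(f_j)$ is singular. By Proposition~\ref{prop:transitive}(ii), the cubic form $\det X$ is zero.

View $X$ as a matrix of linear forms on $F$. The common left and right kernels of the members of $F$ are proper $K$-invariant subspaces, so they are zero by Lemma~\ref{lem:V}. Thus $X$ has no non-zero constant kernel vector on either side. A matrix of linear forms of rank $1$ is the product of a column and a row, one of which is constant, so it does have such a kernel vector. Hence $X$ has rank $2$.

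The adjugate of $X$ has rank $1$ and quadratic entries. By unique factorization, it equals $g\,\xi\eta^{T}$, where $g$ is a form and $\xi,\eta$ are homogeneous polynomial vectors, each with coprime entries. They span the right and left kernels of $X$. Neither is constant, so both are linear. We have obtained linear maps $\xi:F\to V$ and $\eta:F\to\Lambda^2V$ such that
\[
f(\,\cdot\,,\xi(f))=0,\qquad f(\eta(f),\,\cdot\,)=0\qquad(f\in F).
\]
These maps are determined by $F$ up to scalars, so their images are $K$-invariant. By Lemma~\ref{lem:V}, both are isomorphisms.

The trilinear form $(f,f',f'')\mapsto f(\eta(f'),\xi(f''))$ on $F$ vanishes when $f=f'$ and when $f=f''$. Since $p$ is odd, it is alternating. Thus $f_j$ becomes a non-zero alternating bilinear form on $F$, for which the two-dimensional subspaces $\eta^{-1}(U_2^j)$ and $\xi^{-1}(U_1^j)$ are orthogonal. For such a form in dimension $3$, the orthogonal complement of a two-dimensional subspace is either the one-dimensional radical or the subspace itself. So the two subspaces coincide, and $\iota=\eta\circ\xi^{-1}$ proves the claim.

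\medskip
We can now finish. The bilinear form $(v,v')\mapsto v\wedge\iota(v')$ on $V$ is non-degenerate. As $\dim V$ is odd, it is not alternating, so $q(v)=v\wedge\iota(v)$ is a non-zero quadratic form. Since $v_j\in U_1^j$, Claim 3 gives $\iota(v_j)\in v_j\wedge V$. Hence $q(v_j)=0$ for all $j$. This contradicts \eqref{eq:nocubic} and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:example}}\label{sect:example}

We use Klein's arrangement of $21$ lines. Since $-7$ is a square modulo $11$, the three-dimensional representation of $S=\operatorname{PSL}_2(7)$ reduces to a representation on $V=\F_{11}^3$. Each of the $21$ involutions of $S$ has a two-dimensional $(-1)$-eigenspace, its \emph{axis}, and a one-dimensional fixed space, its \emph{centre}.

In the complex projective plane, the $21$ axes have $49$ points of intersection. Of these, $28$ lie on exactly three axes, and the other $21$, which are the centres, lie on exactly four (see \cite{Hirzebruch}). An intersection of axes is the fixed space of a subgroup of $\{\pm1\}\times S$. This group has order prime to $11$, so the dimensions of these fixed spaces are unchanged by reduction. Hence the same incidences hold in $\operatorname{PG}(2,11)$, and the axes contain
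\[
21\cdot12-21\cdot3-28\cdot2=133=11^2+11+1
\]
points in all. In other words, the axes cover $V$. The same count applies to the dual representation $\Lambda^2V$. Its axes are the subspaces $C\wedge V$, where $C$ is a centre in $V$, so these subspaces cover $\Lambda^2V$.

Let $K\le S$ have order $21$. The centralizer of an involution has order $8$, so $K$ acts regularly on the axes and on the centres. Choose an axis $A$ and a centre $C\subset A$. The $K$-orbit of $(A,C)$ consists of $21$ pairs $(A_j,C_j)$, in which every axis and every centre occurs exactly once.

Let $P$ be the set $V\times\Lambda^2V$ with the product
\[
(v,w)(v',w')=\bigl(v+v',\ w+w'+\tfrac12\,v\wedge v'\bigr).
\]
This is a group of order $11^6$, and the conjugacy class of $(v,w)$ is $\{v\}\times(w+v\wedge V)$. Since $\Lambda^2A_j\subseteq C_j\wedge V$, the set $P_j=A_j\times(C_j\wedge V)$ is a subgroup of index $11^2$. The group $K$ permutes the $P_j$ transitively, and their intersection is trivial. So the solvable group $G=P\rtimes K$ acts faithfully and transitively on the $11^2\cdot21$ cosets of $P_1$.

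Every $11$-element of $G$ lies in $P$. It remains to show that every $(v,w)\in P$ has a conjugate in some $P_j$.
\begin{itemize}
\item If $v=0$, choose $j$ with $w\in C_j\wedge V$. Then $(0,w)\in P_j$.
\item If $v\ne0$, there is a $j$ with $v\in A_j\setminus C_j$. Indeed, if $\langle v\rangle$ is not a centre, any axis through $v$ will do. If it is a centre, it lies on four axes but equals $C_j$ for only one $j$. For this $j$, the hyperplanes $v\wedge V$ and $C_j\wedge V$ of $\Lambda^2V$ are distinct. So $w+v\wedge V$ meets $C_j\wedge V$, and $(v,w)$ has a conjugate in $P_j$.
\end{itemize}
Thus $G$ has no $11$-derangement, and $m_{11}(21)\ge3$. Theorem~\ref{thm:main} gives equality. \qed

\section{Future work}\label{sect:future}

We have proved that $m_p(b)\le3$ whenever $b<2p$, with equality for $(p,b)=(11,21)$. The bound on $b$ entered in two ways. It forced the orbits of a Sylow subgroup to have equal length, and it made the cover attached to each active degree planar.

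When $K$ permutes the orbits transitively, the construction of the subalgebras $\bigoplus_iU_i^j$, of codimension at most $1$ in each degree, only requires $b<p^2$. A natural next step is therefore to prove Conjecture~\ref{conj:isbell} for $p$-solvable groups in that range. For this, one needs a substitute for Proposition~\ref{prop:transitive} that applies to covers of higher dimension.

\end{document}
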